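\documentclass{amsart}

\usepackage{amssymb,amsmath}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{exa}[thm]{Example}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\p}{\partial}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ideal}[1]{{\left\langle #1\right\rangle}}

\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\tr}{tr}

\numberwithin{equation}{section}

\begin{document}

\title{Residues and the freeness of divisors with adjoints}
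\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Mond and Schulze proved that the image of a stable map germ $(\CC^n,0)\to(\CC^{n+1},0)$ of corank $1$ becomes a free divisor when any adjoint divisor is added to it.
We give a short proof, which exhibits a basis of logarithmic vector fields.
The image is the resultant hypersurface of two polynomials $P$ and $Q$, the adjoint is cut out by the numerator of a residue of $\dd x/PQ$, and the basis comes from division with remainder.

We also give a short proof of their companion theorem on discriminants of weighted homogeneous singularities, and remove one of its two conditions on the weights.
\end{abstract}

\subjclass{32S25, 58K40, 13P15}
\keywords{free divisor, adjoint divisor, stable map, resultant, residue, versal deformation}

\maketitle
\tableofcontents

\section{Introduction}

Let $D=V(h)$ be a reduced hypersurface in a smooth complex analytic germ $T$.
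A vector field $\delta$ on $T$ is \emph{logarithmic} along $D$ if $\delta(h)\in\ideal{h}$.
Following K.~Saito, one calls $D$ a \emph{free divisor} when these fields form a free $\OO_T$-module $\Der(-\log D)$.
By \emph{Saito's criterion} \cite[Thm.~1.8]{Sai80}, a collection of $\dim T$ logarithmic fields is a basis as soon as the determinant of their coefficients is a unit times $h$.
Discriminants of versal deformations are the classical examples.
Images of stable maps of corank $1$, on the other hand, are not free \cite{HM99}.

Both kinds of hypersurface have smooth normalization.
So let $\pi\colon X\to T$ be a finite, generically one-to-one map of smooth germs whose image is a hypersurface $D$.
The $\OO_T$-module $\OO_X$ is presented by a square matrix.
Its determinant $h$ is a reduced equation of $D$.
Its submaximal minors generate the first Fitting ideal $\calF_1$, which has projective dimension at most $1$ and is the preimage in $\OO_T$ of the conductor $\calC=\Ann_{\OO_D}(\OO_X/\OO_D)$.
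The conductor is a principal ideal of $\OO_X$.
For these facts see \cite[\S3]{MP89}.
An element $a\in\calF_1$ with $a\OO_X=\calC$ is an \emph{adjoint equation}, and $A=V(a)$ is then an \emph{adjoint divisor}.

Our main purpose is a simple proof of the following result of Mond and Schulze \cite[Thm.~1.1]{MS13}.

\begin{thm}\label{image}
If $D$ is the image of a stable map germ $(\CC^n,0)\to(\CC^{n+1},0)$ of corank $1$, then $D+A$ is a free divisor for every adjoint divisor $A$.
\end{thm}

The proof in \cite{MS13}, which is the only earlier one we know, starts from the generators of $\Der(-\log D)$ computed by Houston and Littlestone \cite{HL09}.
Their action on the minors of a symmetric presentation matrix is found by tracking monomials.
This gives fields tangent to one adjoint to first order, and these are corrected using a surjectivity statement for $\Der(-\log D)\to\calF_1$.
The other adjoints are reached by trivializing a one-parameter family.

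The proof in \S\ref{images} needs none of these steps.
We work with the meromorphic function $a/h$ instead of $a$.
After an explicit change of coordinates, it is the sum of the residues of $\dd x/PQ$ at the roots of $P$, where $P$ and $Q$ are generic polynomials in one variable.
Since exact forms have no residues, one can write down logarithmic fields which annihilate it.
Saito's criterion is then checked by counting degrees and evaluating at one point.
Beyond the facts recalled above, we use only Morin's normal form.

\smallskip

In \S\ref{discr} we differentiate $a/h$ in the case of discriminants, and obtain

\begin{thm}\label{disc}
Let $f\colon(\CC^n,0)\to(\CC,0)$ have an isolated critical point and be weighted homogeneous of degree $d$ for positive weights.
Let $d_1\ge\dots\ge d_\mu$ be the degrees of a weighted homogeneous basis of its Jacobian algebra, and suppose that
\[
d-d_1+2d_i\ne0,\quad i=1,\dots,\mu.
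\]
If $D$ is the discriminant of an $\calR_e$-versal deformation of $f$, then $D+A$ is a free divisor for every adjoint divisor $A$.
\end{thm}

This is \cite[Thm.~1.2]{MS13} without the further hypothesis that $d\ne d_i$ for all $i$.
For instance, it now covers $x^5+y^5$.
The concluding homological step is that of Mond and Schulze.
What changes is the proof of the main step, Proposition~\ref{onto}, where a Lie derivative replaces their calculation with minors and treats all adjoints at once.
An analogous theorem for Coxeter discriminants is proved in \cite{GMS12}.

\subsection*{Notation}

We write $\mm_T$ for the maximal ideal of $\OO_T$ and $\Theta_T$ for the module of vector fields on $T$.
A prime denotes $\p/\p x$, and $\Res_P$ denotes the sum of the residues of a form in $x$ at the roots of the polynomial $P$.

\section{Images of corank one stable maps}\label{images}

By Morin's theorem (\cite{Mor65}, see also \cite[\S2]{HL09}), a germ as in Theorem~\ref{image} is given in suitable coordinates, for some $k\ge2$, by
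\[
(u,v,z,x)\mapsto(u,v,z,w_1,w_2),\quad
w_1=x^k+\sum_{i=1}^{k-2}u_ix^i,\quad w_2=\sum_{i=1}^{k-1}v_ix^i,
\]
where $z$ is a possibly empty list of trivial parameters.
The last two equations say that $x$ is a common root of two polynomials.
We add one more trivial parameter $s$.
This is harmless: an adjoint equation remains one, and a divisor is free if and only if its product with $(\CC,0)$ is.
After substituting $x+s$ for $x$, the two polynomials become
\[
P=x^k+\sum_{i=0}^{k-1}p_ix^i,\quad Q=\sum_{i=0}^{k-1}q_ix^i,
\]
where $(p,q,z)$ are coordinates on the target $T$.
Our map is now the projection to $T$ of $X=V(P,Q)\subset T\times(\CC,0)$.

The local ring $R:=\OO_T[x]/\ideal{P}$ is free over $\OO_T$ with basis $1,x,\dots,x^{k-1}$, and $\OO_X=R/QR$ by Weierstrass division.
Thus $\OO_X$ is presented by the matrix $\lambda$ of multiplication by $Q$ on $R$.
If $x_1,\dots,x_k$ are the roots of $P$, the reduced equation of $D$ is the resultant
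\[
h=\det\lambda=\prod_iQ(x_i).
\]
For $g\in R$ we define a function on the complement of $D$ by
\[
\phi_g:=\Res_P\frac{g\,\dd x}{PQ},
\]
and we put $\phi:=\phi_1$ and $a:=h\phi$.
Where the roots of $P$ are simple,
\begin{equation}\label{roots}
h\phi_g=\sum_i\frac{g(x_i)}{P'(x_i)}\prod_{j\ne i}Q(x_j).
\end{equation}
The first lemma expresses in terms of residues the description of $\calF_1$ by Gorenstein duality used in \cite{MP89} and \cite{MS13}.
Such numerators of residues are familiar as subresultants, see e.g.\ \cite[\S5]{DK05}.

\begin{lem}\label{adj}
We have $\calF_1=\{h\phi_g\mid g\in R\}$, and $h\phi_g$ is an adjoint equation if and only if $g$ is a unit.
\end{lem}

\begin{proof}
The linear form $\Phi(r):=\Res_P(r\,\dd x/P)$ on $R$ picks out the coefficient of $x^{k-1}$.
So $\Phi(x^ix^j)$ is $0$ for $i+j<k-1$ and $1$ for $i+j=k-1$, and $R$ has a basis $e_0,\dots,e_{k-1}$ dual to $1,\dots,x^{k-1}$ under the pairing $\Phi(r_1r_2)$.
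The entries of the adjugate matrix $h\lambda^{-1}$, which generate $\calF_1$, are then $h\Phi(e_ix^j/Q)=h\phi_{e_ix^j}$.
Since the $e_ix^j$ generate $R$ over $\OO_T$, the first claim follows.

At a general point of $X$ the roots of $P$ are simple, and $x$ is the only one at which $Q$ vanishes.
Only the corresponding summand of \eqref{roots} survives.
Hence $h\phi_g=ga$ and $a\ne0$ in $\OO_X$.
So $\calC=a\OO_X$, and the second claim follows.
\end{proof}

From now on $A:=V(a)$.
The next lemma, which recovers \cite[Cor.~2.9]{MS13} in our setting, shows that it suffices to treat this adjoint.

\begin{lem}\label{unique}
Every adjoint divisor is carried to $A$ by an automorphism of $T$ preserving $D$.
\end{lem}

\begin{proof}
Let $g\in R$ be a unit, and let $M\in\GL_k(\OO_T)$ be the matrix of multiplication by $g^{-1}$.
The map $\Psi(p,q,z):=(p,Mq,z)$ fixes $0$ and has invertible derivative there.
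It keeps $P$ and replaces $Q$ by $g^{-1}Q\bmod P$.
Therefore $h\circ\Psi=\det M\cdot h$ and $\phi\circ\Psi=\phi_g$, so that $a\circ\Psi=\det M\cdot h\phi_g$.
\end{proof}

A vector field $\delta$ in the variables $p,q$ acts on $P$ and $Q$ coefficientwise.
We identify it with the pair $(\delta P,\delta Q)$, which can be any pair of polynomials of degree less than $k$ in $x$.

\begin{lem}\label{reduced}
The equation $ha$ is reduced.
\end{lem}

\begin{proof}
The field $\eta:=(0,\ x^{k-1}Q^2\bmod P)$ satisfies $\eta(\phi)=-\Res_P(x^{k-1}\dd x/P)=-1$, that is, $a\eta(h)-h\eta(a)=h^2$.
So a repeated prime factor of $a$ would divide $h$.
But $h$ is irreducible, and does not divide $a$ since $a\ne0$ in $\OO_X$.
\end{proof}

We now construct the logarithmic fields.
One is $\eps:=(0,Q)$, for which $\eps(h)=kh$ and $\eps(a)=(k-1)a$.
The others come from division with remainder, as is customary for discriminants.
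For $\xi,\beta\in\CC[x]$ of degree less than $k$, define $\delta=\delta_{\xi,\beta}$ by
\begin{equation}\label{fields}
\begin{aligned}
\delta P&=\xi P'+\beta Q-\alpha P,\\
\delta Q&=\xi Q'+(\alpha-\xi')Q-\gamma P.
\end{aligned}
\end{equation}
Here first $\alpha$ and then $\gamma$ is the unique element of $\CC[p,q][x]$ for which the right hand side has degree less than $k$ in $x$.

\begin{prp}\label{log}
The field $\delta=\delta_{\xi,\beta}$ annihilates $\phi$ and lies in $\Der(-\log(D+A))$.
\end{prp}

\begin{proof}
By \eqref{fields}, the lift $\delta-\xi\p_x$ of $\delta$ preserves the ideal $\ideal{P,Q}$ of $X$.
Hence $\delta(h)\in\ideal{h}$.
Also by \eqref{fields}, we have $\delta(PQ)=\xi(PQ)'-\xi'PQ+\beta Q^2-\gamma P^2$, or equivalently
\[
\delta\Bigl(\frac1{PQ}\Bigr)=\Bigl(\frac{\xi}{PQ}\Bigr)'-\frac{\beta}{P^2}+\frac{\gamma}{Q^2}.
\]
Near a point outside $D$, integrate this over a fixed contour enclosing the roots of $P$ and no root of $Q$.
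On the left we get $2\pi\sqrt{-1}\,\delta(\phi)$.
On the right each term gives zero.
The first is a derivative.
The second has all its poles inside the contour and is $O(x^{-2})$ at infinity.
The third has no pole inside the contour.
Thus $\delta(\phi)=0$, and $\delta(a)=\delta(h)\phi\in\ideal{a}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{image}]
By Lemma~\ref{unique} we may take $A=V(a)$.
We show that the $2k$ fields
\begin{equation}\label{basis}
\delta_{x^j,0}\quad(0\le j\le k-1),\qquad\delta_{0,x^j}\quad(0\le j\le k-2),\qquad\eps,
\end{equation}
together with the $\p_{z_i}$, form a basis of $\Der(-\log(D+A))$.
Let $\Delta\in\CC[p,q]$ be their determinant.
As they are tangent to $D+A$ at its smooth points, $\Delta$ vanishes on $D+A$.
By Lemma~\ref{reduced}, $ha$ divides $\Delta$.

Give $x$ weight $1$, and give $p_i$ and $q_i$ weight $k-i>0$.
Then $h$ has degree $k^2$ and, by \eqref{roots}, $a$ has degree $(k-1)^2$.
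The fields in \eqref{basis} raise degrees by $j-1$, $j$ and $0$ respectively, and the weights of the $p_i$ and $q_i$ add up to $k(k+1)$.
So $\Delta$ is weighted homogeneous of degree
\[
k(k+1)+\sum_{j=0}^{k-1}(j-1)+\sum_{j=0}^{k-2}j=k^2+(k-1)^2,
\]
and is therefore a constant multiple of $ha$.

It remains to see that the polynomial $\Delta$ is not zero.
At the point $P=x^k-1$, $Q=x$ of $\CC^{2k}$, the fields \eqref{basis} take the values
\begin{align*}
\eps&=(0,\ x),\\
\delta_{0,x^j}&=(x^{j+1},\ 0),&&0\le j\le k-2,\\
\delta_{1,0}&=(kx^{k-1},\ 1),\\
\delta_{x^j,0}&=(kx^{j-1},\ (k+1-j)x^j),&&1\le j\le k-1.
\end{align*}
(Here $\gamma=0$ throughout, and $\alpha=0$ except in the last line, where $\alpha=kx^{j-1}$.)
The vectors $\delta_{x,0}-k\eps=(k,0)$ and $\delta_{0,x^j}$ span all pairs with second entry zero.
The second entries of the $\delta_{x^j,0}$ are non-zero multiples of $1,x,\dots,x^{k-1}$.
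So $\Delta\ne0$ at this point, and Saito's criterion applies.
\end{proof}

\begin{exa}
For $k=2$, $D$ is the product of the Whitney umbrella with a smooth factor.
We have $h=q_0^2-p_1q_0q_1+p_0q_1^2$ and $a=-q_1$.
In the coordinates $p_1,p_0,q_1,q_0$, the fields \eqref{basis} are the columns of
\[
\begin{pmatrix}
2&-p_1&q_1&0\\
p_1&-2p_0&q_0&0\\
0&2q_1&0&q_1\\
q_1&q_0&0&q_0
\end{pmatrix},
\]
whose determinant is $2ha$.
\end{exa}

\begin{rmk}
We did not need the surjectivity of the map $\Der(-\log D)\to\calF_1$, $\delta\mapsto\delta(a)$, proved in \cite[Prop.~2.8]{MS13}, but it is now easy to see.
For $g\in R$, the field $\delta=(0,\ gQ\bmod P)$ satisfies $\delta(h)=\tr(g)h$ and $\delta(\phi)=-\phi_g$.
Hence $\delta(a)=\tr(g)a-h\phi_g$, while $\eps(a)=(k-1)a$.
\end{rmk}

\section{Discriminants of versal deformations}\label{discr}

Let $f$ be as in Theorem~\ref{disc}, with weights $w_1,\dots,w_n$.
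Put $w:=\sum_iw_i$ and $\chi:=\sum_iw_ix_i\p_{x_i}$.
The Jacobian algebra $M_f$ is a graded complete intersection with Hilbert series $\prod_i(1-t^{d-w_i})/(1-t^{w_i})$, so
\begin{equation}\label{sym}
d_1=nd-2w,\qquad d_i+d_{\mu+1-i}=d_1.
\end{equation}

Let $F\in\OO_Y$, where $Y=(\CC^n,0)\times T$, be an $\calR_e$-versal deformation of $f$ with base $T$, and write $F_i:=\p_{x_i}F$.
Let $\calV$ be the $\OO_T$-module of vector fields on $Y$ of the form
\[
\theta=\delta+\xi,\qquad\delta\in\Theta_T,\quad\xi=\sum_i\xi_i\p_{x_i},\quad\xi_i\in\OO_Y.
\]
By versality and the preparation theorem,
\begin{equation}\label{versal}
\{\theta(F)\mid\theta\in\calV\}=\OO_Y.
\end{equation}
We use the following classical facts (see \cite[4.7, 6.13, 6.14]{Loo84}).
The functions $F,F_1,\dots,F_n$ have independent differentials, and the projection $\pi\colon X\to T$ of their zero set $X$ normalizes the discriminant $D$.
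The module $\Der(-\log D)$ is free, and consists of those $\delta$ which have a lift $\theta=\delta+\xi\in\calV$ with $\theta(F)\in\ideal{F}$.

We also recall the Gelfand--Leray form of a list of functions $G=(G_0,\dots,G_r)$ of $y_1,\dots,y_N$.
On the part of $V(G)$ where the $\dd G_i$ are independent, it is the restriction $\omega_G$ of any form $\omega$ with
\[
\dd G_0\wedge\dots\wedge\dd G_r\wedge\omega=\dd y_1\wedge\dots\wedge\dd y_N.
\]
If a vector field $\theta$ satisfies $\theta(G_i)=\sum_jc_{ij}G_j$, then the Lie derivative of this identity gives
\begin{equation}\label{lie}
L_\theta\omega_G=\Bigl(\Div\theta-\sum_ic_{ii}\Bigr)\omega_G.
\end{equation}
We apply this to the form $\omega_h$ on $D$ and to $\omega_X:=\omega_{(F,F_1,\dots,F_n)}$ on $X$.

Now let $a$ be any adjoint equation.
Piene's adjunction formula \cite[\S3]{Pie79} says that there is a generator $c$ of $\calC$ such that the partial derivatives of $h$ pull back to $c$ times the signed maximal minors of the Jacobian matrix of $\pi$.
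In other words, $c\,\pi^*\omega_h$ extends to a nowhere vanishing holomorphic form on $X$.
Consequently
\begin{equation}\label{piene}
a\,\pi^*\omega_h=g\,\omega_X
\end{equation}
for some unit $g\in\OO_Y$.
This lets us compute $h\,\delta(a/h)$ on $X$.

\begin{lem}\label{deriv}
If $\theta=\delta+\xi\in\calV$ satisfies $\theta(F)=bF$ with $b\in\OO_Y$, then in $\OO_X$
\begin{equation}\label{key}
\delta(a)-\frac{\delta(h)}{h}\,a=\Bigl(2\Div\xi-(n+1)b+\frac{\theta(g)}{g}\Bigr)a.
\end{equation}
\end{lem}

\begin{proof}
Differentiating $\theta(F)=bF$ with respect to $x_i$ gives
\[
\theta(F_i)=\p_{x_i}(b)F+bF_i-\sum_j\p_{x_i}(\xi_j)F_j.
\]
So $\theta$ is tangent to $X$, and by \eqref{lie}
\[
L_\theta\omega_X=\bigl(\Div\delta+2\Div\xi-(n+1)b\bigr)\omega_X,\qquad
L_\delta\omega_h=\Bigl(\Div\delta-\frac{\delta(h)}{h}\Bigr)\omega_h.
\]
Now apply $L_\theta$ to \eqref{piene}.
\end{proof}

\begin{prp}\label{onto}
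Under the hypotheses of Theorem~\ref{disc}, the ideal $I\subset\OO_T$ generated by $a$ and all $\delta(a)$ with $\delta\in\Der(-\log D)$ equals $\calF_1$.
\end{prp}

\begin{proof}
Since $\calF_1$ is the preimage of $\calC=a\OO_X$, Lemma~\ref{deriv} shows that $I\subset\calF_1$.
Expanding the determinant of a minimal presentation matrix along a row gives $h\in\mm_T\calF_1$.
So restriction to $X$, followed by division by $a$, induces an isomorphism
\[
\calF_1/\mm_T\calF_1\cong\OO_X/\mm_T\OO_X=M_f,
\]
where the last equality holds because $\chi(f)=d\cdot f$.
By Nakayama's lemma it is enough to show that $I$ maps onto $M_f$.

Let $e\in\CC[x_1,\dots,x_n]$ represent a member of a weighted homogeneous basis of $M_f$.
By \eqref{sym}, $\deg e=d_1-d_i$ for some $i$.
As $e\cdot(d\cdot F-\chi(F))\in\mm_T\OO_Y$, \eqref{versal} provides a field $\theta\in e\chi+\mm_T\calV$ with $\theta(F)=d\cdot eF$.
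Modulo $\mm_T\OO_Y$ we have $\Div\xi\equiv(\deg e+w)e$ and $\theta(g)\equiv e\chi(g)$.
So the left hand side of \eqref{key}, which lies in $I$, maps to
\[
\Bigl(2\deg e+2w-(n+1)d+\frac{\chi(g)}{g}\Bigr)e
=-(d-d_1+2d_i)\,e+\frac{\chi(g)}{g}\,e.
\]
Since $\chi(g)$ vanishes at $0$, this is a non-zero multiple of $e$ plus terms of higher degree.
As $e$ runs through the basis, these elements span $M_f$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{disc}]
We conclude as in \cite[Prop.~3.9]{MS13}.
The irreducible element $h\in\calF_1$ does not divide $a$, whereas a repeated prime factor of $a$ would divide every element of $I=\calF_1$.
So $ha$ is reduced.
By Proposition~\ref{onto}, the map $\delta\mapsto\delta(a)$ gives an exact sequence
\[
0\longrightarrow\Der(-\log(D+A))\longrightarrow\Der(-\log D)\longrightarrow\calF_1/\ideal{a}\longrightarrow0.
\]
Since $\ideal{a}$ is free and $\calF_1$ has projective dimension at most $1$, the quotient $\calF_1/\ideal{a}$ has projective dimension at most $1$.
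As $\Der(-\log D)$ is free, so is $\Der(-\log(D+A))$.
\end{proof}

\begin{thebibliography}{GMS12}

\bibitem[DK05]{DK05}
C.~D'Andrea and A.~Khetan, \emph{Macaulay style formulas for toric residues}, Compos. Math. \textbf{141} (2005), 713--728.

\bibitem[GMS12]{GMS12}
M.~Granger, D.~Mond and M.~Schulze, \emph{Partial normalizations of Coxeter arrangements and discriminants}, Mosc. Math. J. \textbf{12} (2012), 335--367; amended version with addenda, arXiv:1108.0718.

\bibitem[HL09]{HL09}
K.~Houston and D.~Littlestone, \emph{Vector fields liftable over corank $1$ stable maps}, arXiv:0905.0556, 2009.

\bibitem[HM99]{HM99}
M.~P.~Holland and D.~Mond, \emph{Stable mappings and logarithmic relative symplectic forms}, Math. Z. \textbf{231} (1999), 605--623.

\bibitem[Loo84]{Loo84}
E.~J.~N.~Looijenga, \emph{Isolated singular points on complete intersections}, London Math. Soc. Lecture Note Ser., vol.~77, Cambridge University Press, 1984.

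\bibitem[Mor65]{Mor65}
B.~Morin, \emph{Formes canoniques des singularit\'es d'une application diff\'erentiable}, C. R. Acad. Sci. Paris \textbf{260} (1965), 5662--5665 and 6503--6506.

\bibitem[MP89]{MP89}
D.~Mond and R.~Pellikaan, \emph{Fitting ideals and multiple points of analytic mappings}, Algebraic geometry and complex analysis (P\'atzcuaro, 1987), Lecture Notes in Math., vol.~1414, Springer, 1989, pp.~107--161.

\bibitem[MS13]{MS13}
D.~Mond and M.~Schulze, \emph{Adjoint divisors and free divisors}, J. Singul. \textbf{7} (2013), 253--274; arXiv:1001.1095.

\bibitem[Pie79]{Pie79}
R.~Piene, \emph{Ideals associated to a desingularization}, Algebraic geometry (Copenhagen, 1978), Lecture Notes in Math., vol.~732, Springer, 1979, pp.~503--517.

\bibitem[Sai80]{Sai80}
K.~Saito, \emph{Theory of logarithmic differential forms and logarithmic vector fields}, J. Fac. Sci. Univ. Tokyo Sect. IA Math. \textbf{27} (1980), 265--291.

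\end{thebibliography}

\end{document}
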